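# Mean area of the convex hull of an active particle with correlated velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mean area of the convex hull of an active trajectory. The known exact result concerns a run-and-tumble particle that forgets its direction at every tumble. We remove this restriction. For any isotropic, reversible Markov velocity, we show that the Laplace transform of the mean area is a quadratic form in a one-dimensional persistence probability. This covers arbitrary symmetric tumble-angle laws combined with rotational diffusion. We evaluate the formula explicitly for run-and-tumble motion with biased (cardioid) tumbles, for the active Brownian particle and for the active Ornstein–Uhlenbeck particle. For the last two, the mean area grows at short times as $t^{5/2}$ rather than $t^3$, with amplitudes that we find exactly.

## 1. Introduction

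Active particles consume energy to propel themselves, and they keep their direction of motion over a finite time. Three models are in common use [1]. The run-and-tumble particle (RTP) moves in straight runs separated by sudden turns. The active Brownian particle (ABP) has a fixed speed and a diffusing direction. The active Ornstein–Uhlenbeck particle (AOUP) has a Gaussian velocity. Real swimmers combine these mechanisms. The tumbles of *E. coli*, for example, are biased forwards, and its runs bend by rotational diffusion [2].

The convex hull of a trajectory measures the territory that the particle has explored. Cauchy's formulae relate its mean perimeter and area to extreme value statistics [3]. For random walks, exact mean values go back to Spitzer and Widom [4] and to Barndorff-Nielsen and Baxter [5]. They have been extended to intrinsic volumes [6], to Lévy processes [7] and recently to mixed volumes [8]. All of [4–8] need independent or exchangeable increments. Outside that class, the mean area is known for the random acceleration process [9], whose two coordinates are independent and self-similar.

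For the planar RTP, Hartmann, Majumdar, Schawe and Schehr found the mean perimeter [10]. Singh, Kundu, Majumdar and Schawe then found the mean area [11]. In their model each new direction is uniform, so the runs form a random walk. This lets them compute the transverse position at the time of the maximum from the Sparre Andersen theorem. That step is unavailable once successive directions are correlated. They left open the cases of the ABP, the AOUP and tumbles of finite duration.

In this paper we obtain the mean area without assuming independent runs, and we settle these three cases. The new ingredient is an identity, valid for each trajectory, that writes the area as a time integral of a past factor times a future factor. The Markov property then separates the two. The remaining one-dimensional problems are solved with classical tools: Chandrasekhar's $H$-function [12] (see [13] for its planar version), and the excursion decomposition of [14, 15].

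Section 2 defines the models and lists the results. The general formula is derived in Sec. 3. It is applied to the RTP in Sec. 4 and to the ABP and AOUP in Sec. 5. Section 6 concludes.

## 2. Model and summary of the results

The particle starts at the origin and moves with velocity $\mathbf v(t)\in\mathbb R^d$, $d\ge2$. We assume that:

- $\mathbf v(t)$ is a right-continuous Markov process, with generator $\mathcal L$, whose dynamics is invariant under rotations and reflections;
- it starts from an isotropic stationary law with finite second moment, in which it is reversible.

We write $\langle\cdot\rangle$ for the stationary average, and $\mathbb E_{\mathbf v},\mathbb P_{\mathbf v}$ when the initial velocity is given.

Let $\mathbf r(t)=(X(t),Y(t))$ be the first two coordinates of the position. Let $A(t)$ be the area of the convex hull of this planar path, and let $M(t)=\max_{t'\le t}X(t')$. For $d=3$, Cauchy's projection formula shows that $4\langle A(t)\rangle$ is the mean surface area of the three-dimensional hull.

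The following models satisfy our assumptions.

- **Planar RTP.** Here $\mathbf v=v_0(\cos\theta,\sin\theta)$. The angle diffuses with coefficient $D_r\ge0$. At rate $\gamma$ it also jumps by an angle $\zeta$ with a symmetric law, and we set $g_n=\langle\cos n\zeta\rangle$. The model of [11] has $D_r=0$ and $g_n=0$ for $n\ne0$.
- **ABP.** The direction diffuses on the sphere with coefficient $D_r$, at speed $v_0$. The persistence time is $\tau=1/[(d-1)D_r]$.
- **AOUP.** The velocity components are independent Ornstein–Uhlenbeck processes with variance $v_0^2$ and correlation time $\tau$.

Let $T$ be an independent exponential time of rate $s$. The mean area at all times is determined by

$$\mathcal A(s)=\langle A(T)\rangle=s\int_0^\infty dt\,e^{-st}\langle A(t)\rangle. \tag{1}$$

We define the persistence probability $Q$ and the flux $b$ by

$$Q(\mathbf v)=\mathbb P_{\mathbf v}\big[X(t)<0\ \text{ for all }0<t\le T\big],\qquad b(\mathbf v)=(-v_x)^+\,Q(\mathbf v), \tag{2}$$

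where $x^+=\max(x,0)$. We also set

$$F(\mathbf v)=(s-\mathcal L)^{-1}b(\mathbf v)=\mathbb E_{\mathbf v}\int_0^\infty dt\,e^{-st}\,b(\mathbf v(t)). \tag{3}$$

Our results are the following.

**(i) General formula.** Let $\partial$ be the derivative with respect to the polar angle of $(v_x,v_y)$. Under the two assumptions above,

$$\boxed{\ \mathcal A(s)=\frac{\pi}{s}\,\big\langle\, b(-\mathbf v)\,(1+\partial^2)F(\mathbf v)\,\big\rangle.\ } \tag{4}$$

For the planar RTP with any symmetric tumble law and any $D_r$, this becomes

$$\mathcal A(s)=\frac{\pi}{s}\sum_{n\in\mathbb Z}\frac{(-1)^n(1-n^2)\,b_n^2}{s+D_rn^2+\gamma(1-g_n)},\qquad b_n=\langle b\cos n\theta\rangle. \tag{5}$$

**(ii) Biased tumbles.** Let $\zeta$ have the cardioid density $(1+2g\cos\zeta)/2\pi$, with $|g|\le\frac12$. Put $z=\gamma/(\gamma+s)$ and $\alpha=\sqrt{(s+\gamma)/D_r}$. Only two mean maxima are then needed, $\bar m=\langle M(T)\rangle$ and $m=\mathbb E_{v_x=0}[M(T)]$:

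$$\mathcal A(s)=\pi z\,\bar m^2+\frac{2(s+\gamma+D_r)}{s}\,\alpha\tanh\!\Big(\frac{\pi\alpha}{2}\Big)\,(m-z\bar m)^2. \tag{6}$$

For $D_r=0$ the second term is absent, and

$$\mathcal A(s)=\frac{\pi z\,v_0^2}{(\gamma+s)^2}\,\mu(z)^2,\qquad \mu(z)=\frac{H_1}{1-zH_0},\qquad H_j=\frac1\pi\int_0^{\pi/2}d\theta\,\cos^j\theta\;H(\cos\theta). \tag{7}$$

Here, with $\omega=\sqrt{1+k^2}$,

$$H(c)=\exp\Big[-\frac c\pi\int_0^\infty\frac{\ln\Lambda(k)\,dk}{1+c^2k^2}\Big],\qquad \Lambda(k)=1-\frac z\omega-\frac{2gz(1-z)}{\omega(\omega+1)}. \tag{8}$$

The mean areas after $n$ runs and at time $t$ follow from

$$\sum_{n\ge1}\langle A_n\rangle z^n=\frac{\pi v_0^2}{\gamma^2}\,\frac{z^2\mu(z)^2}{1-z},\qquad \langle A(t)\rangle=e^{-\gamma t}\sum_{n\ge2}\langle A_n\rangle\frac{(\gamma t)^{n+1}}{(n+1)!}. \tag{9}$$

The two mean-area formulae of [11] are the case $g=0$. Tumbles of finite duration only change the value of $z$ in (7); see Sec. 4.3.

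**(iii) ABP and AOUP.** Use units $v_0=\tau=1$, and let $\Pi(s)$ be the probability that $v_x$ changes sign before $T$. For the AOUP, and for the ABP in every dimension,

$$\boxed{\ \mathcal A(s)=\pi\,(1+s)\,\Pi(s)\,m(s)^2.\ } \tag{10}$$

In particular,

$$\Pi(s)=\frac{\tanh(\pi\sqrt s/2)}{\pi\sqrt s/2}\ \ \text{(planar ABP)},\qquad \Pi(s)=\frac{\Gamma\big(\frac{s+1}2\big)}{\sqrt\pi\,\Gamma\big(1+\frac s2\big)}\ \ \text{(AOUP)}. \tag{11}$$

The mean maximum is

$$m(s)=\frac1\pi\int_0^\infty\frac{dk}{k^2}\Big[1+\frac12\ln R(k)-\frac{\chi(k)\cos\delta(k)}{\sqrt{R(k)}}\Big], \tag{12}$$

where

$$R(k)=\frac{\operatorname{Re}y_k'(0^+)}{y_0'(0^+)},\qquad \chi(k)=\frac{\langle y_k\rangle}{\langle y_0\rangle},\qquad \delta(k)=\frac k\pi\int_0^\infty dq\,\frac{\ln[R(q)/R(k)]}{q^2-k^2}. \tag{13}$$

The function $y_k$ of $w=v_x$ solves the ordinary differential equation (24) below and obeys $y_k(-w)=\overline{y_k(w)}$. For $w\ge0$,

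$$y_k=\frac{C(-4s,-2ik;\theta/2)}{C(-4s,-2ik;\pi/4)}\ \ \text{(planar ABP, }w=\cos\theta),\qquad y_k=e^{w^2/4}\,\frac{D_{-s-k^2}(w-2ik)}{D_{-s-k^2}(-2ik)}\ \ \text{(AOUP)}. \tag{14}$$

Here $C(a,q;x)$ is the even solution of Mathieu's equation $C''+(a-2q\cos2x)C=0$, and $D_\nu$ is the parabolic cylinder function.

**(iv) Short times.** As $t\to0$,

$$\langle A(t)\rangle\simeq\frac{9}{40\sqrt\pi}\,v_0^2\sqrt{D_r}\;t^{5/2}\ \ \text{(planar ABP)},\qquad \langle A(t)\rangle\simeq\frac{9\sqrt2}{80}\,\frac{v_0^2}{\sqrt\tau}\;t^{5/2}\ \ \text{(AOUP)}. \tag{15}$$

## 3. Mean area of the convex hull

Let $\mathbf u_\phi=(\cos\phi,\sin\phi)$. A compact convex set $K$ has the support function $h_K(\phi)=\max_{\mathbf x\in K}\mathbf u_\phi\cdot\mathbf x$. The points that attain this maximum form the face of $K$ in the direction $\phi$.

The distribution $S_K=h_K+h_K''$ is a nonnegative measure. It gives the length of boundary whose outer normal lies in a given set of directions. We use three standard facts [16, Chs. 4 and 5]:

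- $S_K$ is unchanged by translations of $K$.
- The area of $K$ is $\frac12\int h_K\,dS_K$, which is Cauchy's formula.
- $S_K$ is local. If $K$ and $K'$ have the same face in every direction of a Borel set, then $S_K$ and $S_{K'}$ coincide on that set.

### 3.1 An identity for a single trajectory

Let $K[t_1,t_2]$ be the convex hull of the path between times $t_1$ and $t_2$. Define the rate at which the particle sets a new record in the direction $\phi$:

$$\rho_t(\phi)=\big(\mathbf u_\phi\cdot\dot{\mathbf r}(t)\big)^+\;\mathbf 1\big\{\mathbf u_\phi\cdot\mathbf r(t')<\mathbf u_\phi\cdot\mathbf r(t)\ \text{ for all }t'<t\big\}.$$

For every absolutely continuous path that starts at the origin,

$$h_{K[0,T]}(\phi)=\int_0^T dt\,\rho_t(\phi), \tag{16}$$

$$A(T)=\frac12\int_0^T dt\int\rho_t(\phi)\,S_{K[t,T]}(d\phi). \tag{17}$$

To prove (16), put $f(t)=\mathbf u_\phi\cdot\mathbf r(t)$ and let $f^*$ be its running maximum. Both functions are absolutely continuous. Take a time $t$ at which both are differentiable. If $t$ is not a strict record, then $f^*$ is constant just before $t$, so $\dot f^*(t)=0$. If $t$ is a strict record, then the nonnegative function $f^*-f$ vanishes at $t$, so $\dot f^*(t)=\dot f(t)\ge0$. Hence $\dot f^*=\rho_t(\phi)$ almost everywhere, which gives (16).

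To prove (17), insert (16) into Cauchy's formula. The integrand is nonnegative, so we may exchange the integrals. This gives (17) with $S_{K[0,T]}$ in place of $S_{K[t,T]}$.

Now fix $t$ and take $\phi$ with $\rho_t(\phi)>0$. In this direction every point visited before $t$ lies strictly behind $\mathbf r(t)$. Therefore $K[0,T]$ and $K[t,T]$ have the same face in the direction $\phi$. By locality, the two measures agree on $\{\phi:\rho_t(\phi)>0\}$. This proves (17).

In (17), $\rho_t$ depends only on the motion before $t$, and $S_{K[t,T]}$ depends only on the motion after $t$.

### 3.2 Computation of the average

We first interpret $F$. Applying (16) to the path run backwards from time $T$ gives

$$M(T)-X(T)=\int_0^Tdt\,(-v_x(t))^+\,\mathbf 1\{X(t')<X(t)\ \text{ for all }t<t'\le T\}.$$

The event $T>t$ has probability $e^{-st}$, and on it $T-t$ is again exponential. The Markov property at time $t$ therefore yields

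$$F(\mathbf v)=\mathbb E_{\mathbf v}[M(T)-X(T)]. \tag{18}$$

We now average (17). Given $T>t$ and $\mathbf v(t)=\mathbf v$, the past and the future are independent. Let $\mathbf v^\phi$ denote $\mathbf v$ rotated by $-\phi$ in the $(x,y)$ plane.

*The future.* By (18) and isotropy, the translated hull $K[t,T]-\mathbf r(T)$ has mean support function $F(\mathbf v^\phi)$. The map $h\mapsto h+h''$ is linear, so the conditional mean of $S_{K[t,T]}$ is the measure $(1+\partial_\phi^2)F(\mathbf v^\phi)\,d\phi$.

*The past.* By reversibility, $t'\mapsto\mathbf r(t)-\mathbf r(t-t')$ is a trajectory with initial velocity $\mathbf v$. The record condition says that its projection on $\mathbf u_\phi$ stays positive on $(0,t]$. Rotating by $-\phi$ and inverting through the origin turns this into the event in (2). Hence

$$\int_0^\infty dt\,e^{-st}\,\big\langle\rho_t(\phi)\,\big|\,\mathbf v(t)=\mathbf v\big\rangle=\frac1s\,b(-\mathbf v^\phi).$$

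The law of $\mathbf v(t)$ does not depend on $t$. Multiplying the two factors gives

$$\mathcal A(s)=\frac1{2s}\Big\langle\int_0^{2\pi}b(-\mathbf v^\phi)\,(1+\partial_\phi^2)F(\mathbf v^\phi)\,d\phi\Big\rangle. \tag{19}$$

By isotropy the integral over $\phi$ contributes a factor $2\pi$, and we obtain (4). If $F$ is not twice differentiable, (4) is to be read as (19), which is an integral against a nonnegative measure.

## 4. Mean area for the run-and-tumble particle

### 4.1 Arbitrary tumble law

The generator multiplies $e^{in\theta}$ by $-\lambda_n$, where $\lambda_n=D_rn^2+\gamma(1-g_n)$. The function $b$ is even in $\theta$. By (3), the Fourier coefficients of $F$ are $F_n=b_n/(s+\lambda_n)$. Replacing $\mathbf v$ by $-\mathbf v$ multiplies $b_n$ by $(-1)^n$. Parseval's formula then turns (4) into (5).

Parseval's formula applies, and the series converges absolutely, for the following reasons.

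- If $D_r>0$, then $b$ is bounded and $n^2/(s+\lambda_n)$ is bounded, so $F''$ is square integrable.
- If $D_r=0$, then $F$ is Lipschitz, because it is a mean support function. The function $b=(s-\mathcal L)F$ is also Lipschitz, because $\mathcal L$ is a convolution with a finite signed measure. Both $b'$ and $F'$ are then square integrable.

### 4.2 Cardioid tumbles

Equations (3) and (18) give $\langle b\rangle/s=F_0=\bar m$. They also give $F(\pi/2)=m$, since $X(T)$ has mean zero when $v_x(0)=0$. For the cardioid law, (3) reads

$$(s+\gamma-D_r\partial^2)F=b+\gamma\,(\bar m+2gF_1\cos\theta).$$

Therefore

$$F=\hat F+z\bar m+\text{const}\cdot\cos\theta,\qquad \hat F=(s+\gamma-D_r\partial^2)^{-1}b.$$

The operator $1+\partial^2$ annihilates $\cos\theta$. Also, $b(\theta+\pi)$ vanishes unless $|\theta|<\pi/2$. So (4) becomes

$$\mathcal A(s)=\pi z\,\bar m^2+\frac1{2s}\int_{-\pi/2}^{\pi/2}d\theta\;b(\theta+\pi)\,(1+\partial^2)\hat F(\theta). \tag{20}$$

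On this interval $b(\theta)=0$. If $D_r=0$, then $\hat F$ vanishes there too, and

$$\mathcal A(s)=\pi z\,\bar m^2. \tag{21}$$

If $D_r>0$, then $\hat F$ is an even solution of $\hat F''=\alpha^2\hat F$ on the interval, so

$$\hat F(\theta)=(m-z\bar m)\,\frac{\cosh\alpha\theta}{\cosh(\pi\alpha/2)}.$$

The Green function of $s+\gamma-D_r\partial^2$ on the circle is $\cosh[\alpha(\pi-|\theta|)]/(2D_r\alpha\sinh\pi\alpha)$. Using it to express $\hat F(0)$, we find

$$\int_{-\pi/2}^{\pi/2}d\theta\;b(\theta+\pi)\cosh\alpha\theta=2D_r\alpha\sinh(\pi\alpha)\,\hat F(0)=4D_r\alpha\sinh\Big(\frac{\pi\alpha}2\Big)(m-z\bar m).$$

Inserting this into (20), with $D_r(1+\alpha^2)=s+\gamma+D_r$, gives (6).

### 4.3 Mean area in the fixed-$n$ and fixed-$t$ ensembles

Now take $D_r=0$. In Appendix A we show that

$$Q(\theta)=\frac{1-z}{1-zH_0}\,H(|\cos\theta|)\qquad\text{for }\cos\theta<0. \tag{22}$$

Hence $\bar m=\langle b\rangle/s=v_0\,\mu(z)/(\gamma+s)$, and (21) gives (7).

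Up to time $T$ the particle makes $n$ runs with probability $(1-z)z^{n-1}$. Given $n$, their durations are independent and exponential with rate $\gamma+s$. Rescaling lengths gives

$$\mathcal A(s)=\frac{\gamma^2}{(\gamma+s)^2}\,(1-z)\sum_{n\ge1}z^{n-1}\langle A_n\rangle.$$

Comparing with (7) gives the first formula in (9). Inverting the Laplace transform term by term gives the second.

Suppose next that the particle starts with a run and rests at each tumble for an independent random time, whose Laplace transform is $\psi(s)$. A run is now followed by another one before $T$ with probability $\gamma\psi(s)/(\gamma+s)$. The run lengths and turning angles keep the same law. So (7) and (8) hold with $z=\gamma\psi(s)/(\gamma+s)$.

As a check, set $g=0$ and return to instantaneous tumbles. The mean maximum after $n$ runs is $(v_0/\gamma)\sum_{j=1}^n a_j$, with $a_j=\Gamma(\frac{j+1}2)/[2\sqrt\pi\,\Gamma(\frac j2+1)]$ [10]. Thus $z\mu(z)=\sum_{j\ge1}a_jz^j$, and (9) gives

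$$\langle A_n\rangle=\frac{\pi v_0^2}{\gamma^2}\sum_{i,j\ge1,\ i+j\le n}a_ia_j.$$

This is the result $v_0^2\mathcal S_n/(2\gamma^2)$ of [11].

## 5. Mean area for active Brownian and Ornstein–Uhlenbeck particles

Set $v_0=\tau=1$. In both models $w=v_x$ is itself a diffusion, with generator

$$\mathcal L=a(w)\,\partial_w^2-w\,\partial_w,\qquad a(w)=\langle v_y^2\,|\,v_x=w\rangle=\begin{cases}(1-w^2)/(d-1)&\text{(ABP)},\\ 1&\text{(AOUP)}.\end{cases} \tag{23}$$

Thus $Q$, $b$ and $F$ depend on $w$ alone.

Let $t_0$ be the first zero of $w(t)$, and put $y_k(w)=\mathbb E_w[e^{-st_0+ikX(t_0)}]$. By symmetry, $y_k(-w)=\overline{y_k(w)}$. By the Feynman–Kac formula, for $w>0$,

$$a(w)\,y_k''-w\,y_k'=(s-ikw)\,y_k,\qquad y_k(0)=1. \tag{24}$$

The solution is smooth at $w=1$ for the ABP and bounded for the AOUP. For the planar ABP, $w=\cos\theta$ turns (24) into $\partial_\theta^2y_k=(s-ik\cos\theta)y_k$. For the AOUP, removing the factor $e^{w^2/4}$ gives Weber's equation in the variable $w-2ik$. This proves (14).

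Let $G_k(w,w')$ be the Green function of $s-\mathcal L-ikw$ with respect to the stationary density $p_{\rm st}$. It is symmetric, by reversibility. The strong Markov property at $t_0$ and the jump of the derivative at $w=0$ give

$$G_k(0,w)=G_k(0,0)\,y_k(w),\qquad \frac1{G_k(0,0)}=-2\,p_{\rm st}(0)\,a(0)\operatorname{Re}y_k'(0^+). \tag{25}$$

### 5.1 Reduction to the mean maximum

The flux $b$ vanishes for $w\ge0$. Applying the strong Markov property at $t_0$ in (3) gives $F(w)=m\,y_0(w)$ for $w\ge0$. This is the only region where $b(-w)$ can be nonzero.

For a function $f$ of $v_x$ we have $\partial^2f=v_y^2f''-v_xf'$. By (23), its average at fixed $w$ is exactly $\mathcal Lf$. Since $\mathcal Ly_0=sy_0$ for $w>0$ and $y_0$ is even, (4) becomes

$$\mathcal A(s)=\frac{\pi(1+s)}{s}\;m\,\langle b\,y_0\rangle.$$

Now apply (25) with $k=0$ to the two sources $b$ and $1$. This gives

$$m=G_0(0,0)\,\langle b\,y_0\rangle,\qquad \frac1s=G_0(0,0)\,\langle y_0\rangle.$$

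Hence $\langle b\,y_0\rangle=s\,m\,\langle y_0\rangle$. Since $\langle y_0\rangle=\text{Prob}[t_0<T]=\Pi(s)$, this proves (10).

The same relations give $\Pi(s)=-2p_{\rm st}(0)\,a(0)\,y_0'(0^+)/s$. For the planar ABP, $p_{\rm st}(0)=1/\pi$ and $y_0=\cosh(\sqrt s\,\theta)/\cosh(\pi\sqrt s/2)$. For the AOUP, $p_{\rm st}(0)=1/\sqrt{2\pi}$ and $y_0'(0^+)=-\sqrt2\,\Gamma(\frac{s+1}2)/\Gamma(\frac s2)$. These values give (11).

For the planar ABP, (10) agrees with (6) at $\gamma=0$.

### 5.2 Computation of $m$

Start from $w=0$ and cut the path at the last zero of $w$ before $T$, as in [14, 15]. Let $Z$ be the value of $X$ at that time, and put $J=X(T)-Z$.

Indexed by the local time $\ell$ of $w$ at zero, the excursions of $w$ form a Poisson point process [17, Ch. IV]. Mark each excursion independently with probability $1-e^{-s\times\text{duration}}$. The first marked excursion is the one that contains $T$. The independence properties of Poisson processes then give two facts:

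- The displacements during the earlier excursions add up to a symmetric Lévy process, stopped at an independent exponential local time. Its terminal value is $Z$.
- The last displacement $J$ is independent of this stopped process.

Let $\kappa$ be the rate of marked excursions and $\Psi(k)$ the exponent of the Lévy process. With the natural normalisation of $\ell$,

$$G_k(0,0)=\mathbb E_0\int_0^\infty e^{-st+ikX(t)}\,d\ell(t)=\frac1{\kappa+\Psi(k)}.$$

Combining this with (25), we obtain

$$\mathbb E\,e^{ikZ}=\frac{\kappa}{\kappa+\Psi(k)}=\frac1{R(k)},\qquad \mathbb E\,e^{ikX(T)}=s\,G_k(0,0)\,\langle y_k\rangle=\frac{\chi(k)}{R(k)}.$$

It follows that $\mathbb E\,e^{ikJ}=\chi(k)$, which is real. Since $Z$ has moments of all orders, $R$ is smooth and $R(k)=1+O(k^2)$.

Let $W$ be the supremum of the stopped Lévy process minus its terminal value $Z$. The coordinate $X$ is monotone during each excursion, so

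$$M(T)=Z+\max(W,J).$$

By time reversal and symmetry, $W$ has the same law as the supremum. That law is given by the Baxter–Donsker formula [18]:

$$\mathbb E\,e^{-pW}=\exp\Big[-\frac p\pi\int_0^\infty dq\,\frac{\ln R(q)}{p^2+q^2}\Big],\qquad\operatorname{Re}p>0. \tag{26}$$

Letting $p\to0$ gives $\mathbb EW=\pi^{-1}\int_0^\infty dk\,k^{-2}\ln R(k)$.

Next write $\ln R(q)=\ln R(k)+\ln[R(q)/R(k)]$ in (26). The first part contributes the factor $R(k)^{-1/2}$. In the second part we can let $p\to ik$, because the numerator vanishes at $q=k$. Therefore

$$\mathbb E\,e^{-ikW}=R(k)^{-1/2}\,e^{-i\delta(k)}.$$

Finally, $\max(W,J)=\frac12(W+J+|W-J|)$ and $\mathbb EZ=\mathbb EJ=0$. Using $|x|=\frac2\pi\int_0^\infty dk\,(1-\cos kx)/k^2$ and the independence of $W$ and $J$, we get

$$m=\frac12\,\mathbb EW+\frac1\pi\int_0^\infty\frac{dk}{k^2}\Big[1-\frac{\chi(k)\cos\delta(k)}{\sqrt{R(k)}}\Big].$$

This is (12).

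### 5.3 Mean area at short and long times

Start again from $w=0$, and let $B$ be a standard Brownian motion. For the planar ABP we may write $w=\sin(\sqrt2B)$. For the AOUP we may write $w(t)=\sqrt2B(t)-\int_0^tw\,dt'$. In both cases

$$\mathbb E\,|w(t)-\sqrt2B(t)|\le\text{const}\cdot t^{3/2}\qquad\text{for all }t.$$

The mean maximum of $\int\sqrt2B\,dt'$ over $[0,t]$ is $\sqrt{3/8\pi}\;t^{3/2}$ [9, Eq. (22)]. The bound shows that $\mathbb E_0[M(t)]$ differs from it by $O(t^{5/2})$. Thus

$$m(s)^2\simeq\frac3{8\pi}\,\Gamma(5/2)^2\,s^{-3}=\frac{27}{128}\,s^{-3}\qquad(s\to\infty).$$

Equations (10) and (11) now give $\mathcal A(s)\simeq c\,s^{-5/2}$. Here $c=27/64$ for the planar ABP and $c=27\sqrt{2\pi}/128$ for the AOUP.

The function $\langle A(t)\rangle$ is nondecreasing, so Karamata's Tauberian theorem [19, Ch. XIII] applies. It gives $\langle A(t)\rangle\simeq c\,t^{5/2}/\Gamma(7/2)$ as $t\to0$. Restoring units gives (15).

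As a check in the opposite limit, let $s\to0$. Then $\Pi\to1$, and $X$ becomes diffusive with coefficient $D_{\rm eff}=\langle v_x^2\rangle\tau$, so that $m^2\simeq D_{\rm eff}/s$. Equation (10) then returns the Brownian law $\langle A(t)\rangle\simeq\pi D_{\rm eff}\,t$ [3].

## 6. Conclusion

We have expressed the mean area of the convex hull through a one-dimensional persistence probability, for every isotropic, reversible Markov velocity. The result of [11] is the special case in which each tumble erases the direction. We have evaluated the general formula for cardioid tumbles, including tumbles of finite duration, and for the ABP and the AOUP. In each of these cases the Laplace transform of the mean area is an explicit multiple of the square of a mean maximum. The short-time exponent separates the two mechanisms of reorientation: it is $3$ for tumbles [11] and $5/2$ for a diffusing velocity.

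All results here are analytical, and we have not compared them with simulations. For the ABP and the AOUP they take the form of Laplace transforms given by quadratures. When tumbles and rotational diffusion act together, or the tumble law has higher harmonics, (5) and (6) are exact, but we have not evaluated their one-dimensional inputs in closed form. That evaluation is a natural next step, as are the fluctuations of the area at finite time.

## Appendix A. Derivation of $Q(\theta)$ in Eq. (22)

The argument is the Wiener–Hopf method for linearly anisotropic scattering [12], written for the plane. Measure lengths in units of $v_0/(\gamma+s)$, and put $c=\cos\theta$. Define

$$f(p,c)=\mathbb E_\theta\,e^{-pM(T)},\qquad f_j(p)=\langle c^jf\rangle.$$

The first run has an exponential length $\xi$ of mean one. Hence $M(T)=(c\xi+M')^+$, where $M'$ is independent of $\xi$. With probability $1-z$ the run is ended by $T$, and $M'=0$. Otherwise $M'$ is the maximum of a fresh trajectory after a tumble. Therefore

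$$U(p,c):=\mathbb E_\theta\,e^{-pM'}=1-z+z\,(f_0+2gc\,f_1).$$

Introduce

$$\beta(p)=2gz\,\frac{f_1(p)}p,\qquad \Omega(p)=1-z+zf_0-\beta,$$

so that $U=\Omega+(1+pc)\beta$. Since $f_1=\langle c(f-1)\rangle$, we have $|f_1/p|\le\langle M(T)\rangle$. So $\Omega$ is analytic for $\operatorname{Re}p>0$, and it is bounded and continuous for $\operatorname{Re}p\ge0$.

For $c>0$ we have $Q=0$. For $c<0$,

$$Q=\text{Prob}\big[M'<|c|\xi\big]=U(1/|c|,c)=\Omega(1/|c|). \tag{A.1}$$

On the event $M'<|c|\xi$, the excess $|c|\xi-M'$ is exponential with mean $|c|$. For $p=ik$ and either sign of $c$, this gives $(1+pc)f=U+pc\,Q$, that is,

$$f=\frac{\Omega}{1+pc}+\beta+\frac{pc\,Q}{1+pc}.$$

Put $B_j(p)=\langle c^jQ/(1+pc)\rangle$, and note that $\langle(1+pc)^{-1}\rangle=1/\omega$. Averaging against $1$ and $c$ gives

$$f_0=\frac\Omega\omega+\beta+pB_1,\qquad \frac{f_1}p=-\frac{\Omega}{\omega(\omega+1)}+B_2.$$

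Substituting these into the definitions of $\beta$ and $\Omega$ yields

$$\Lambda(k)\,\Omega(p)=1-z+zp\,B_1(p)-2gz(1-z)\,B_2(p), \tag{A.2}$$

with $\Lambda$ as in (8).

The function $Q$ is supported on $c<0$. For such $c$ and $\operatorname{Re}p\le0$, we have $|1+pc|\ge\max(1,|pc|)$. So the right side of (A.2) is analytic in the left half-plane, and it is bounded and continuous up to the imaginary axis.

The function $\Lambda$ is even and smooth, tends to $1$ at infinity, and obeys $\Lambda\ge(1-z)(1-|g|z)>0$. Define

$$\mathcal H(p)=\exp\Big[-\frac p\pi\int_0^\infty\frac{\ln\Lambda(k)\,dk}{p^2+k^2}\Big],\qquad\operatorname{Re}p>0.$$

Then $-2\ln|\mathcal H|$ is the Poisson integral of $\ln\Lambda$, so both $\mathcal H$ and $1/\mathcal H$ are bounded. Since $\Lambda$ is smooth, $\mathcal H$ extends continuously to the imaginary axis, where $\mathcal H(p)\mathcal H(-p)=1/\Lambda$.

On that axis, (A.2) equates $\Omega(p)/\mathcal H(p)$ with a function that is bounded and analytic in the left half-plane. The two join into a bounded entire function, which is constant by Liouville's theorem. Thus $\Omega=q_0\mathcal H$ for some constant $q_0$. By (A.1), $Q=q_0H(|c|)$ for $c<0$.

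To find $q_0$, let $p\to+\infty$. Then $\mathcal H\to1$, $\beta\to0$ and $f_0\to\langle Q\rangle=q_0H_0$. The definition of $\Omega$ gives $q_0=1-z+zq_0H_0$. This proves (22).
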